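\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\Q{{\mathbb Q}}
\newcommand\SL{{\operatorname{SL}}}
\newcommand\PGL{{\operatorname{PGL}}}

\begin{document}
\title[The Bartholdi--Bush groups]{The Bartholdi--Bush Schur-$\sigma$ groups\\
  and their lower central series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartholdi and Bush defined a sequence of pro-$3$ groups $G_n$ on two
generators and two relations, and showed that $G_n$ has order $3^{3n+2}$,
class $2n+1$ and derived length $\lfloor\log_2(3n+3)\rfloor$. We give a short,
self-contained proof. One commutator calculation in class $4$, propagated by
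the cubing map, bounds the order from above. Two integer matrices show that
the bound is attained, and they give the class and the derived length at the
same time.
\end{abstract}
\maketitle

\section{Class towers and finite Schur-$\sigma$ groups}

Let $p$ be an odd prime, and consider the Galois group of the maximal
unramified $p$-extension of an imaginary quadratic field. Its derived length
is the length of the $p$-class tower of the field. In the terminology of Koch
and Venkov~\cite{KV} it is a \emph{Schur-$\sigma$ group}: a pro-$p$ group
whose minimal presentation has as many relations as generators, and whose
abelianization is finite and is inverted by an involution $\sigma$ of the
group.

These conditions do not bound the derived length of a finite group. That is
the content of a theorem of Bartholdi and Bush~\cite{BB} on an explicit family
of $3$-groups $G_n$, stated below as Theorem~\ref{thm:main}. Their proof has
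three stages. They first identify an auxiliary infinite group $H$ with a Sylow
pro-$3$ subgroup of $\SL_2(\Z_3)$, by rewriting the presentation for a
subgroup of index $3$ and applying the theory of powerful groups. They then
compute a normal closure in this matrix group, to determine a finite quotient
$H_n$. Lastly they determine the kernel of a central extension $G_n\to H_n$,
and carry the class and the derived length across it. More recently Ahlqvist
and Pink~\cite{AP} have used powerful subgroups and machine computation to
show that many Schur-$\sigma$ groups are either finite or open in a form of
$\PGL_2$ over $\Q_3$. The group $H$ is an example.

In the next section we prove the theorem by counting. We show directly from
the relations that $[G_n,G_n]$ has order at most $3^{3n}$, and then map it
onto a matrix group of exactly that order. This makes the three stages above
unnecessary: the proof uses no presentation of a subgroup, no theory of
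powerful groups, and neither $H$ nor $H_n$. The ideas taken from earlier work
are listed in Remark~\ref{rem:credit}.

\section{The order, class and derived length of $G_n$}

Write $\sigma$ for the automorphism of the free pro-$3$ group on $x,y$ that
inverts both generators. Put $r_n=x^3y^{-3^n}$ and $t=yxyx^{-1}y$, and
consider the pro-$3$ group
\[ G_n=\langle x,y \,\mid\, r_n^{-1}\sigma(r_n),\ t^{-1}\sigma(t)\rangle . \]

\begin{theorem}[Bartholdi--Bush]\label{thm:main}
Let $n\ge1$. Then
\begin{itemize}
\item[(i)] $G_n$ is finite, of order $3^{3n+2}$;
\item[(ii)] its nilpotency class is $2n+1$;
\item[(iii)] its derived length is $\lfloor\log_2(3n+3)\rfloor$.
\end{itemize}
\end{theorem}

Fix $n$ and put $G=G_n$. Subgroups are taken to be closed, and we write
$u^v=v^{-1}uv$ and $[u,v]=u^{-1}u^v$. Let $(\gamma_k)$ be the lower central
series of $G$, and let $L_k=\gamma_k/\gamma_{k+1}$. We use the standard facts
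that $[\gamma_i,\gamma_j]\le\gamma_{i+j}$, that $\bigcap\gamma_k=1$, and that
commutation induces a bilinear map $L_k\times L_1\to L_{k+1}$ whose image
generates $L_{k+1}$. Also, since a group that is cyclic modulo a central
subgroup is abelian,
\begin{equation}\label{eq:cyclic}
  [M,M]=[M,N]\quad\text{whenever $N\trianglelefteq M$ and $M/N$ is cyclic.}
\end{equation}

We begin by restating the relations in terms of $z=[y,x]$. The first is
$x^6=y^{2\cdot3^n}$, and square roots are unique in a pro-$3$ group. For the
second, note that $t=y^2(xz^{-1}x^{-1})y$ and $\sigma(t)=y^{-1}z^{-1}y^{-2}$.
The two relations are therefore equivalent, respectively, to
\begin{equation}\label{eq:rel}
  x^3=y^{3^n}\qquad\text{and}\qquad xzx^{-1}=y^3zy^3 .
\end{equation}
In particular $x^3=y^{3^n}$ is central, and $L_1\cong\F_3^2$. By bilinearity
every $L_k$ is a finite $\F_3$-vector space, $L_2$ is spanned by $z$, and
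$L_3$ is spanned by $[z,x]$ and $[z,y]$.

\begin{lemma}\label{lem:four}
  We have $z^3\in\gamma_4$, and each of $z^3$ and $[y^3,x]$ spans $L_4$.
\end{lemma}
\begin{proof}
  Work modulo $\gamma_5$. By~\eqref{eq:cyclic} we have
  $[\gamma_2,\gamma_2]=[\gamma_2,\gamma_3]=1$, so we may write $\gamma_2$
  additively. Conjugation by $x$ and by $y$ gives commuting automorphisms
  $1+\xi$ and $1+\eta$ of $\gamma_2$, where $\xi u=[u,x]$ and $\eta u=[u,y]$.
  The central subgroup $\gamma_4$ is spanned by $\xi^2z$, $\eta\xi z$ and
  $\eta^2z$. Expanding commutators, we find
  \begin{align*}
    0=[y,x^3]&=z+z^x+z^{x^2}=3z^x+\xi^2z,\\
    [y^3,x]&=z+z^y+z^{y^2}=3z^y+\eta^2z.
  \end{align*}
  By the first line $3z^x$ is central, so $3z=-\xi^2z\in\gamma_4$.

  Let $w=y^3\in\gamma_2$. The second relation in~\eqref{eq:rel}, conjugated by
  $x$, reads $2w^x=-\xi z$. Thus $w\in\gamma_3$, and $w\equiv\xi z$ modulo
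  $\gamma_4$ because $2=-1$ in $\F_3$. Applying $\eta$ and $\xi$ gives
  \[ \eta\xi z=[y^3,y]=0,\qquad \xi^2z=[y^3,x]=3z+\eta^2z. \]
  Hence $[y^3,x]=-3z$, and all three generators of $\gamma_4$ are multiples
  of $3z$.
\end{proof}

Cubing carries this information down the whole series.

\begin{lemma}\label{lem:cube}
  For $k\ge2$, cubing induces a surjective homomorphism $L_k\to L_{k+2}$, and
  \begin{equation}\label{eq:cube}
    [u^3,g]\equiv[u,g]^3\pmod{\gamma_{k+4}}
    \qquad\text{for all $u\in\gamma_k$ and $g\in G$.}
  \end{equation}
\end{lemma}
\begin{proof}
  If $u\in\gamma_k$ and $v\in\gamma_j$, then $[v,u]$ is central and of order
  dividing $3$ modulo $\gamma_{k+j+1}$. Therefore
  \[ (uv)^3\equiv u^3v^3[v,u]^3\equiv u^3v^3\pmod{\gamma_{k+j+1}}. \]
  Take $j=k$. Since $2k+1\ge k+3$, cubing defines a homomorphism
  $c_k:\gamma_k\to G/\gamma_{k+3}$. Next take $j=k+1$ and $v=[u,g]$, so that
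  $(uv)^3=(u^3)^g$. Since $2k+2\ge k+4$, we obtain~\eqref{eq:cube}.

  We show by induction that $c_k$ has image $L_{k+2}$. For $k=2$ this follows
  from Lemma~\ref{lem:four}, as the conjugates of $z$ generate $\gamma_2$.
  Suppose it holds for $k$. The image of $c_{k+1}$ is generated by the classes
  of the elements $[u,g]^3\equiv[u^3,g]$ with $u\in\gamma_k$ and $g\in G$.
  Here $u^3$ runs over $L_{k+2}$, so these classes generate $L_{k+3}$, as
  required.

  In particular, cubes of elements of $\gamma_{k+1}$ lie in $\gamma_{k+3}$, so
  $c_k$ factors through $L_k$.
\end{proof}

\begin{corollary}\label{cor:upper}
  We have $\gamma_{2n+2}=1$ and $|\gamma_2|\le3^{3n}$.
\end{corollary}
\begin{proof}
  For every $m\ge1$ we have $y^{3^m}\in\gamma_{2m+1}$, and $[y^{3^m},x]$ spans
  $L_{2m+2}$. Indeed, the case $m=1$ was seen in the proof of
  Lemma~\ref{lem:four}, and Lemma~\ref{lem:cube} passes from $m$ to $m+1$. But
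  $y^{3^n}$ is central. So $\gamma_{2n+2}=\gamma_{2n+3}$, and hence
  $\gamma_{2n+2}=1$. Moreover Lemma~\ref{lem:cube} gives
  $|L_{2m}|\,|L_{2m+1}|\le|L_2|\,|L_3|\le3^3$ for $1\le m\le n$.
\end{proof}

For the opposite inequality we use the matrices
\[ a=\begin{pmatrix}0&1\\-3&0\end{pmatrix},\qquad
   b=\begin{pmatrix}0&1\\3&0\end{pmatrix},\qquad
   h=\begin{pmatrix}1&0\\0&-1\end{pmatrix}. \]
They anticommute in pairs, and satisfy
\[ a^2=-3,\quad b^2=3,\quad h^2=1,\quad ab=3h,\quad ha=b,\quad hb=a. \]
Let $\Lambda$ be the ring with $\Z_3$-basis $1,h,a,b$. The ideal
$J=b\Lambda=\Lambda b$ has basis $3,3h,a,b$, and $J^2=3\Lambda$. For $k\ge1$
let $P_k$ be the image of the group $1+J^k$ in $\PGL_2(\Q_3)$. The map
$1+u\mapsto u$ identifies $P_k/P_{k+1}$ with the quotient of $J^k/J^{k+1}$ by
the classes of scalar matrices. This quotient has the $\F_3$-basis
\begin{equation}\label{eq:basis}
  3^mh\quad\text{if $k=2m$},\qquad\qquad 3^ma,\ 3^mb\quad\text{if $k=2m+1$}.
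\end{equation}
Put $Q=P_1/P_{2n+2}$, and let $Q_k$ be the image of $P_k$ in $Q$. Thus
$|Q|=3^{3n+2}$ and $|Q_2|=3^{3n}$, and $Q_k=1$ exactly when $k\ge2n+2$.

\begin{lemma}\label{lem:Q}
  If $i$ is odd, then $[Q_i,Q_j]=Q_{i+j}$ for all $j\ge1$. In particular
  $(Q_k)$ is the lower central series of $Q$.
\end{lemma}
\begin{proof}
  For $u\in J^i$ and $v\in J^j$ we have
  \[ [1+u,1+v]=1+(1+u)^{-1}(1+v)^{-1}(uv-vu)\equiv1+uv-vu\pmod{J^{i+j+1}}. \]
  Now $ab-ba=2\cdot3h$, $ha-ah=2b$ and $hb-bh=2a$. By~\eqref{eq:basis} it
  follows that $[Q_i,Q_j]\,Q_{i+j+1}=Q_{i+j}$. By descending induction on $j$
  we may assume that $Q_{i+j+1}=[Q_i,Q_{j+1}]$, and this lies in $[Q_i,Q_j]$.
\end{proof}

\begin{lemma}\label{lem:model}
  There are a finite $3$-group $E$ containing $Q$ and a homomorphism
  $\varphi:G\to E$ such that $\varphi(\gamma_k)=Q_k$ for all $k\ge2$.
\end{lemma}
\begin{proof}
  Let $X=1+a$ and $Y=1+b$. By~\eqref{eq:basis} they generate $Q$ modulo
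  $Q_2=[Q,Q]$, so they generate $Q$. We have $X^3=-8$, $Y^3=10+6b$ and
  \[ t(X,Y)=(YXY)(X^{-1}Y)
     =\begin{pmatrix}4&0\\12&4\end{pmatrix}\cdot
      \frac14\begin{pmatrix}-2&0\\6&4\end{pmatrix}
     =\begin{pmatrix}-2&0\\0&4\end{pmatrix}. \]
  Conjugation by $h$ fixes this diagonal matrix. It sends $X$ and $Y$ to $1-a$
  and $1-b$, which are their inverses up to scalars. So in $\PGL_2(\Q_3)$, and
  hence in $Q$,
  \[ X^3=1\qquad\text{and}\qquad t(X,Y)=t(X^{-1},Y^{-1}). \]
  Further, $Y^3\in1+J^3$, and cubing maps $1+J^k$ into $1+J^{k+2}$ by the
  binomial formula. Thus $Y^{3^n}$ lies in $Q_{2n+1}$, which is central in $Q$.

  Adjoin to $Q$ a central cube root of this element. That is, let
  $\langle\zeta\rangle$ be an abstract infinite cyclic group and put
  \[ E=\bigl(Q\times\langle\zeta\rangle\bigr)\big/
       \langle Y^{3^n}\zeta^{-3}\rangle . \]
  Then $E$ contains $Q$ with index $3$, and $(X\zeta)^3=Y^{3^n}$ in $E$. The
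  relation $t=\sigma(t)$ survives when $X$ is replaced by $X\zeta$, because
  $x$ has exponent sum zero in $t$. So $x\mapsto X\zeta$, $y\mapsto Y$ defines
  a homomorphism $\varphi:G\to E$, and
  $\varphi(G)\langle\zeta\rangle=Q\langle\zeta\rangle$. Central factors do not
  affect commutators, so the lower central series of $\varphi(G)$ and $Q$
  agree from the second term on. Now apply Lemma~\ref{lem:Q}.
\end{proof}

It remains to compare the two bounds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The group $\gamma_2$ has order at most $3^{3n}$ by
  Corollary~\ref{cor:upper}, and $\varphi$ maps it onto $Q_2$, which has order
  $3^{3n}$. So $\varphi:\gamma_2\to Q_2$ is an isomorphism.

  (i) We have $|G|=|L_1|\,|\gamma_2|=3^{3n+2}$.

  (ii) We have $\gamma_{2n+1}\cong Q_{2n+1}\ne1$ and $\gamma_{2n+2}=1$.

  (iii) If $k$ is odd, then $[Q_k,Q_k]=Q_{2k}$ by Lemma~\ref{lem:Q}. If $k$ is
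  even, then $Q_k/Q_{k+1}$ is cyclic, so
  $[Q_k,Q_k]=[Q_{k+1},Q_k]=Q_{2k+1}$ by~\eqref{eq:cyclic} and the same lemma.
  The derived subgroups $G^{(1)},G^{(2)},\ldots$ therefore correspond to
  $Q_2,Q_5,Q_{10},Q_{21},\ldots$, and by induction
  \[ G^{(m)}\cong Q_{\lfloor2^{m+2}/3\rfloor}\qquad(m\ge1). \]
  This group is trivial exactly when $2^{m+2}/3\ge2n+2$, that is, when
  $m+1\ge\log_2(3n+3)$. As $3n+3$ is not a power of $2$, the least such $m$ is
  $\lfloor\log_2(3n+3)\rfloor$.
\end{proof}

\begin{remark}\label{rem:credit}
  (i) The use of $3$-adic $2\times2$ matrices for this problem is due to
  Bartholdi and Bush. Up to scalars and a change of basis, $X$ and $Y$ are the
  matrices by which they represent $H$, and the indices $2,5,10,21,\ldots$
  also appear in their proof. The filtration $(P_k)$ and the calculation in
  Lemma~\ref{lem:Q} are classical; compare~\cite[III.17]{Huppert}.

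  (ii) Lemma~\ref{lem:cube} is modelled on the theory of $p$-obelisks, which
  goes back to Blackburn~\cite{Blackburn} and is developed
  in~\cite{Stanojkovski}. In those groups $p>3$, and the $p$-th power map
  takes each lower central factor onto the one two steps further down. Here
  the induction starts at $L_2$ instead of $L_1$, which allows $p=3$, and
  Lemma~\ref{lem:four} supplies the first step.

  (iii) Adjoining a central root, so as to change powers without changing
  commutators, is a standard device from P.~Hall's theory of
  isoclinism~\cite{Hall}. It replaces the step of~\cite{BB} asserting that
  $G_n\to H_n$ has non-trivial kernel, which is argued only informally in the
  arXiv version of that paper.
\end{remark}

\end{document}
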